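\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\I}{\mathbb I}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bp}{\mathbf p}
\newcommand{\g}{\mathbf g}
\newcommand{\e}{\varepsilon}
\newcommand{\de}{\,\mathrm d_\e}
\newcommand{\ind}{\mathbf 1}
\newcommand{\fH}{\mathfrak H}
\newcommand{\sA}{\mathscr A}
\newcommand{\sC}{\mathscr C}
\newcommand{\sG}{\mathscr G}
\newcommand{\sK}{\mathscr K}
\newcommand{\sO}{\mathscr O}
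\newcommand{\sU}{\mathscr U}
\newcommand{\gE}{\gamma_{\mathrm E}}

\title{A short proof of universality for the critical 2d stochastic heat flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Drillick, Hou and Parekh proved that critically tuned linear stochastic flows on $\Z^2$ or $\R^2$ converge to the critical $2d$ stochastic heat flow. We give a shorter proof, which handles discrete and continuum models, and all the required moments, in one argument. The Duhamel equation for a moment is treated as an approximation scheme for an integral equation on the collision planes. An explicit supersolution shows that the scheme is stable, and a computation on smooth functions shows that it is consistent. The proof needs no renewal theory, no expansion of the prelimit over collision patterns, and no $\ell^p$ operator bounds.
\end{abstract}

\maketitle
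\tableofcontents

\section{Introduction and main results}

\subsection{Background and motivation}
In two space dimensions, regularizations of the multiplicative stochastic heat equation have a non-Gaussian limit when the noise is switched off at a precise logarithmic rate. Bertini and Cancrini \cite{BC} located this window by computing the second moment, and Gu, Quastel and Tsai \cite{GQT} found the limits of all moments. Caravenna, Sun and Zygouras \cite{CSZ23} constructed the limiting field, the \emph{critical $2d$ stochastic heat flow} (SHF), from directed polymers. Tsai \cite{Tsa} showed that it is determined by independence in time, a Chapman--Kolmogorov identity, and four moments.

Two recent papers use Tsai's theorem to prove universality. Surendranath \cite{Sur} treats continuous-time lattice polymers by the self-adjoint resolvent method of \cite{GQT}. Drillick, Hou and Parekh \cite{DHP} treat general \emph{linear stochastic flows}, a class containing correlated polymers, random walks in random environments and several stochastic PDEs. For such flows, the particles that represent the moments need not be independent or reversible. In \cite{DHP} the second moment is obtained from a Markov renewal process and the Dickman subordinator of \cite{CSZ19}. Higher moments are expanded over collision patterns, resummed, bounded in $\ell^2$, and passed to the limit term by term. Continuous space calls for further changes to both parts.

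Here we reprove the discrete and the continuum main theorems of \cite{DHP}. As there, Tsai's theorem identifies the limit. We use none of the lemmas of \cite{DHP}, and no convergence result for a particular model.

\subsection{The critical $2d$ stochastic heat flow}
Let $\g(t,\cdot)$ be the heat kernel of $\frac12\Delta$, in any dimension. Fix $\vartheta\in\R$, let $\gE$ be Euler's constant, and put
\[
G_\vartheta(r)=\int_0^\infty \frac{e^{(\vartheta-\gE)s}\,r^{s-1}}{\Gamma(s)}\,ds .
\]
The letters $\alpha,\beta,\gamma$ denote pairs $\{i<j\}\subset\{1,\dots,h\}$. The \emph{gap} of $x\in(\R^2)^h$ at $\alpha=\{i<j\}$ is $x_\alpha=x_i-x_j$, and $M_\alpha=\{x_\alpha=0\}$. As coordinates on $M_\alpha$ we take the common position of the pair and the other $h-2$ positions; this fixes Lebesgue measure on $M_\alpha$. Let $P^\alpha_r$ act on functions on $M_\alpha$ by convolution with $\g(r/2,\cdot)$ in the common position and with $\g(r,\cdot)$ in the others.

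\begin{defn}[Moments of the SHF]
For a function $f$ on $(0,\infty)\times M_\alpha$, set
\begin{align*}
\sG_\alpha f(\tau,x)&=4\pi\int_0^\tau\!\!\int_{M_\alpha}\g(r,y-x)f(\tau-r,y)\,dy\,dr, && x\in(\R^2)^h,\\
\sU_\alpha f(\tau,x)&=\int_0^\tau G_\vartheta(r)\,P^\alpha_rf(\tau-r,x)\,dr, && x\in M_\alpha .
\end{align*}
Given $\Psi$ on $(\R^2)^h$, let $F(\tau,\cdot)=\g(\tau,\cdot)*\Psi$ and define
\begin{equation}\label{Q}
Q_h(\tau)\Psi=F(\tau,\cdot)+\sum_{m\ge1}\ \sum_{\substack{\alpha_1,\dots,\alpha_m\\ \alpha_i\ne\alpha_{i+1}}}\big(\sG_{\alpha_1}\sU_{\alpha_1}\cdots\sG_{\alpha_m}\sU_{\alpha_m}F\big)(\tau,\cdot),\qquad Q_h(0)\Psi=\Psi .
\end{equation}
\end{defn}

This is the delta-Bose semigroup of \cite{GQT}. It is a strongly continuous semigroup of bounded operators on $L^2((\R^2)^h)$. Let $\mathcal M$ be the space of locally finite positive measures on $\R^2\times\R^2$ with the vague topology, and write $Z(\phi,\psi)$ for $Z(\phi\otimes\psi)$.

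\begin{thm}[Tsai {\cite[Definition 1.2, Proposition 1.5, Theorem 1.9]{Tsa}}]\label{tsai}
There is a continuous $\mathcal M$-valued process $(Z^\vartheta_{s,t})_{s\le t}$, the SHF, with the following property. Let $G\subset\R$ be dense, and let $(Z_{s,t})_{s<t\in G}$ be random elements of $\mathcal M$ such that:
\begin{enumerate}
\item[(a)] $Z_{t_0,t_1},\dots,Z_{t_{k-1},t_k}$ are independent whenever $t_0<\dots<t_k$.
\item[(b)] For $t_0<t_1<t_2$, the measures $\int_{y,y'}Z_{t_0,t_1}(dx,dy)\rho_n(y-y')Z_{t_1,t_2}(dy',dz)$ are locally finite and converge vaguely in probability to $Z_{t_0,t_2}(dx,dz)$ as $n\to\infty$. Here $\rho_n=n^2\rho(n\,\cdot)$ for a probability density $\rho\in C_c(\R^2)$.
\item[(c)] $\E\prod_{j=1}^hZ_{s,t}(\phi_j,\psi_j)=\langle\bigotimes_j\phi_j,Q_h(t-s)\bigotimes_j\psi_j\rangle$ for $h\le4$ and $\phi_j,\psi_j\in C_c(\R^2)$.
\end{enumerate}
Then $Z$ has the finite-dimensional distributions of $Z^\vartheta$ restricted to $G$. The SHF itself satisfies {\rm(c)}.
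\end{thm}

Tsai's parameter is $\theta=\vartheta-\gE$. Continuity and (c) give $Z^\vartheta_{s,s}(\phi,\psi)=\int\phi\psi$.

\subsection{Results for discrete and continuum models}
Time runs in $\T$ and space in $\I^2$, where $(\T,\I)$ is $(\Z,\Z)$, $(\R,\Z)$ or $(\R,\R)$. Integrals over $\Z$ are sums. Throughout, $\e=N^{-1/2}$ and $L=\log N$.

\begin{defn}
A \emph{linear stochastic flow} is a jointly measurable family of nonnegative random kernels $H_{s,t}(x,y)$, with $s<t$ in $\T$ and $x,y\in\I^2$. The kernels are stationary under shifts of time and of space, are independent over disjoint intervals $(s,t]$, and satisfy
\[
\int H_{s,t}(x,y)H_{t,u}(y,z)\,dy=H_{s,u}(x,z),\qquad \int\E H_{s,t}(x,y)\,dy=1 .
\]
\end{defn}

\begin{ass}\label{ass}
Let $H^N$ be linear stochastic flows, and put $b=b_N=\int y\,\E H^N_{0,1}(0,y)\,dy$. For $h\le5$ there are time-homogeneous Markov processes $R$ on $(\I^2)^h$, with laws $\bP_{N,h}$ and continuous transition densities $\bp_{N,h}$, symmetric in the $h$ particles. If $\T=\R$ they are Feller, with $C_c^\infty((\I^2)^h)$ in the domain of the generator. If $\I=\R$ their paths are continuous. For some $A>0$ the following hold.
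\begin{enumerate}
\item\label{a:mom} (Moments) For $t>0$ and $\Psi\in C_c((\I^2)^h)$,
\[
\int\E\Big[\prod_{j=1}^hH^N_{0,t}(x_j,y_j)\Big]\Psi(y)\,dy=\bE^x_{N,h}\Big[\exp\Big(\mathscr E^{N,h}_t+\int_{[0,t)}\eta_{N,h}(R_r)\,dr\Big)\Psi(R_t)\Big].
\]
Here $\sup_{t,x}\|\mathscr E_t^{N,h}\|_{L^\infty(\bP^x_{N,h})}\to0$ and $|\eta_{N,h}|\le C/L$, and both vanish for $h=1$. There is $\zeta_N\ge0$, supported in $B=\{z\in\I^2:|z|\le A\}$, such that $\eta_{N,h}(x)=\sum_\alpha\zeta_N(x_\alpha)$ whenever at most one gap of $x$ lies in $B$.
\item\label{a:split} (Splitting) $\bP_{N,1}$ and $\bP_{N,2}$ are translation invariant. Suppose that each of the first $m$ particles is at distance more than $A$ from each of the others. At such a state, the one-step kernel (if $\T=\Z$) or the generator on $C_c^\infty$ (if $\T=\R$) of $\bP_{N,h}$ is that of $\bP_{N,m}\otimes\bP_{N,h-m}$.
\item\label{a:ret} (Returns) Let $\bp_{N,\mathrm{dif}}$ be the transition density of $R^1-R^2$ under $\bP_{N,2}$. For some function $\nu>0$ on $\I^2$, locally uniformly in $x,y$,
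\[
\frac1L\int_{[1,N]}\bp_{N,\mathrm{dif}}(r;x,y)\,dr\to\nu(y).
\]
If $\e x^N\to(x_1,x_2)$ with $x_1\ne x_2$, $t>0$, and $\phi$ is smooth and bounded, then locally uniformly in $y$,
\begin{multline*}
\int_{[1,Nt]}\int_{\I^2}\phi(\e(a-rb))\,\bp_{N,2}(r;x^N,(a,a-y))\,da\,dr\\
\to4\pi\nu(y)\int_0^t\!\!\int_{\R^2}\g(s,a-x_1)\g(s,a-x_2)\phi(a)\,da\,ds .
\end{multline*}
\item\label{a:inv} (Invariance principle) For $h=1,2$, if $\e R_0\to x$ then $\e(R_{Nt}-Ntb)$ converges in law to Brownian motion from $x$, uniformly on bounded time intervals. Here and below the drift is subtracted from every particle.
\item\label{a:hk} (Heat kernel bound) For every $S$ and all $r\ge1$,
\[
\bp_{N,h}(r;x,y)\le C_S\,r^{-h}(1+|y-x-rb|/\sqrt r)^{-S}.
\]
If $\I=\R$, then also $\bp_{N,h}(r;x,y)\le Cr^{-h}e^{-c|y-x|/\sqrt r}$ for $r<1$.
\end{enumerate}
\end{ass}

\begin{remark}
These are Assumptions 1.5 and 1.12 of \cite{DHP}, whose $d_N$ is $Nb$. We have omitted the invariance principle for $h\ge3$, and the requirement, when $\I=\R$, that $\zeta_N$ be a multiple of a fixed function. In continuous time, \cite{DHP} displays \eqref{a:mom} for $\Psi=\psi^{\otimes h}$ but uses it for general $\Psi$. We have stated the form that is used.
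\end{remark}

\begin{defn}
For $s<t$ in $\e^2\T$, the \emph{macroscopic field} $\fH^N_{s,t}\in\mathcal M$ is
\[
\fH^N_{s,t}(\phi,\psi)=\frac1N\iint\phi(\e(x-Nsb))\,H^N_{Ns,Nt}(x,y)\,\psi(\e(y-Ntb))\,dx\,dy .
\]
Put $V=e^{\zeta_N}-1$ if $\T=\Z$ and $V=\zeta_N$ if $\T=\R$. Let $\mathscr S_N(x,y)=\int_{(0,N]}\bp_{N,\mathrm{dif}}(r;x,y)\,dr$, and let $\kappa_N$ be the principal eigenvalue of the kernel $\mathscr S_N(x,y)V(y)$ on $L^2(\operatorname{supp}V)$. In the notation of \cite{DHP}, $\kappa_N=\Lambda_N(V)\log N$.
\end{defn}

\begin{thm}[Main result; {\cite[Theorems 1.9 and 1.15]{DHP}}]\label{main}
Suppose that Assumption \ref{ass} holds and that
\begin{equation}\label{tuning}
\kappa_N=1+\vartheta_N/L,\qquad\vartheta_N\to\vartheta\in\R .
\end{equation}
For $1\le j\le m$, let $\phi_j,\psi_j\in C_c(\R^2)$, and let $s_j^N<t_j^N$ in $\e^2\T$ converge to real numbers $s_j\le t_j$. Then
\[
\big(\fH^N_{s_j^N,t_j^N}(\phi_j,\psi_j)\big)_{j=1}^m\longrightarrow\big(Z^\vartheta_{s_j,t_j}(\phi_j,\psi_j)\big)_{j=1}^m\quad\text{in distribution.}
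\]
\end{thm}

The verification of the hypotheses for particular models is in \cite{DHP}, and we do not revisit it.

\subsection{Proof ideas}
A moment solves a Duhamel equation $v=F_N+\sK v$, where $\sK$ integrates over the next collision of two particles. Under \eqref{tuning}, $L(\sK-1)$ behaves like a discretized generator. We prove two facts about it, in a supremum norm with weight
\[
(\text{remaining time})^{-1/2}+\sum(\text{gaps of the non-colliding pairs})^{-1}.
\]
The first is \emph{stability}: after multiplication by $e^{\lambda\tau}$, with $\tau$ the remaining time, the weight is a strict supersolution. The second is \emph{consistency}: on smooth functions, $L(\sK-1)$ converges to an explicit operator, and inverting that operator produces the series \eqref{Q}. Together they give convergence of $v$. The weight is of order $\sqrt N$ wherever two pairs collide at once, so errors there are invisible in the norm.

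Several ingredients are borrowed. That stability and consistency give convergence is the principle of Lax and Richtmyer \cite{LR} and Trotter \cite{Tro}. Our limiting equation is a parabolic form of the equation for the ``charges'' of a contact interaction; see \cite{DFT,DR,GQT}. Inverse powers of gaps appear in the off-diagonal estimates of \cite[Lemma 3.1]{DFT} and \cite[Lemma 6.8]{CSZ23}, and exponential damping in time appears in \cite[Section 6]{CSZ23}. Li and Wang \cite{LW} use a weighted Lyapunov inequality to bound high moments of the limiting field. From \cite{DHP} we take the use of the principal eigenfunction, the comparison with a product process until another pair meets, and the restart after a short time in Lemma \ref{l:limit}. Second-moment proofs of the Chapman--Kolmogorov identity go back to \cite{CM,Tsa}. What we add is the supersolution for the prelimiting operator and the resulting argument by stability.

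\medskip
\noindent\textbf{Outline.} Section \ref{s:2} studies collisions of the Markov processes. Section \ref{s:3} proves convergence of the moments. Section \ref{s:4} deduces Theorem \ref{main}.

\medskip
\noindent\textbf{Notation.} We fix a time horizon $T\ge1$ and take $N$ large. Constants $C$ may depend on $T$, $\vartheta$, the constants in Assumption \ref{ass}, and any test function appearing in the statement at hand. They never depend on $N$ or on the starting point. We write $|z|_\e=\e+|z|$. The time measure $\de r$ is Lebesgue measure if $\T=\R$, and $\e^2$ times counting measure on $\e^2\Z$ if $\T=\Z$. The rescaled spatial measure $\de x$ is defined in the same way.

\section{The collision structure}\label{s:2}

\subsection{Rescaling}
Fix $h\in\{2,\dots,5\}$ and a terminal time $t_N\in\e^2\T$. We label a \emph{site} $(n,z)\in\T\times(\I^2)^h$ by
\[
(\tau,x)=\big(t_N-\e^2n,\ \e(z-nb)\big),
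\]
so that $\tau$ is the remaining time. Started at $(\tau,x)$, the Markov process occupies a site $(\tau-r,X_r)$ after a macroscopic time $r$. Let $\bP$ be the law of $X$ under $\bP_{N,h}$. Let $\bP^\alpha$ be its law when the pair $\alpha$ moves by $\bP_{N,2}$ and the other particles move independently by $\bP_{N,1}$. The starting site is implicit. Under $\bP^\alpha$ the law of $X-x$ depends only on $x_\alpha$, so Items \eqref{a:ret} and \eqref{a:inv} apply from any sequence of sites whose spatial labels converge.

Define the collision sets and the weights
\[
D_\alpha=\{|x_\alpha|\le A\e\},\qquad D=\bigcup_\alpha D_\alpha,\qquad D_*=\bigcup_{\alpha\ne\beta}D_\alpha\cap D_\beta,
\]
\[
\Sigma(x)=\sum_\beta|x_\beta|_\e^{-1},\qquad\Sigma_\alpha(x)=\sum_{\beta\ne\alpha}|x_\beta|_\e^{-1},\qquad w_\alpha(\tau,x)=\tau^{-1/2}+\Sigma_\alpha(x).
\]
Functions of $(\tau,x)$, including $w_\alpha$, are extended by zero to $\tau\le0$. Note that
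\begin{equation}\label{wstar}
w_\alpha\asymp\tau^{-1/2}+\e^{-1}\quad\text{on }D_*,\text{ for every }\alpha .
\end{equation}

\subsection{The critical tuning}

\begin{lem}\label{l:eig}
There is $u=u_N:B\to[\frac12,1]$ with $\int_B\mathscr S_N(x,y)V(y)u(y)\,dy=\kappa_Nu(x)$ on $B$, and $u\to1$ uniformly. The function $q=LVu$ satisfies $0\le q\le C$ and $\int_Bq\nu\to1$.
\end{lem}

\begin{proof}
The kernel is nonnegative. If $\I=\R$, Item \eqref{a:hk} bounds $\mathscr S_N(x,y)$ by $C(L+\log_+|x-y|^{-1})$, so the kernel is Hilbert--Schmidt. By the Perron--Frobenius or Krein--Rutman theorem, $\kappa_N$ has an eigenfunction $u\ge0$. The eigenvalue equation extends $u$ to a bounded function on $B$, and we normalize $\sup u=1$. Then $0\le q\le C$.

Times $r<1$ contribute at most $1$ to $\int_B\mathscr S_N(x,y)\,dy$. Hence $\sup_{x\in B}\int_B|\mathscr S_N(x,y)/L-\nu(y)|\,dy\to0$ by Item \eqref{a:ret}, and $\kappa_Nu(x)=\int_Bq\nu+o(1)$ uniformly in $x$. Since $\kappa_N\to1$ and $\sup u=1$, both limits follow.
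\end{proof}

Let $u_\alpha(x)=u(x_\alpha/\e)$ and $q_\alpha(x)=q(x_\alpha/\e)$ on $D_\alpha$, and let both vanish elsewhere. The \emph{collision measure} from a site $(\tau,x)$, and the associated operator, are
\[
m_\alpha(dr,dy)=N\,\bE[q_\alpha(X_r);X_r\in dy]\de r\quad(0<r\le T),\qquad\sC_\alpha f(\tau,x)=\int f(\tau-r,y)\,m_\alpha(dr,dy).
\]
Define $m^\circ_\alpha$ and $\sC^\circ_\alpha$ in the same way under $\bP^\alpha$. The eigenvalue equation and \eqref{tuning} say that
\begin{equation}\label{mass}
m^\circ_\alpha(r\le1)=(L+\vartheta_N)\,u_\alpha(x),\qquad x\in D_\alpha .
\end{equation}

\subsection{Upper bounds}
Put $\ell=\sqrt r+\e$ and $\Delta_r=1+|X_r-x|/\ell$.

\begin{lem}\label{l:hk}
Under $\bP$ and each $\bP^\alpha$, we have $\bE\Delta_r\le C$ and, for $\beta\ne\gamma$,
\begin{align}
\bP(|X_r-x|\le C\e)&\ge\tfrac12\qquad(\e^2\le r\le2\e^2),\label{k0}\\
N\,\bE\big[\ind_{D_\beta}(X_r)\,\Delta_r\big]&\le C(\sqrt r+|x_\beta|_\e)^{-2},\label{k1}\\
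N\,\bE\big[\ind_{D_\beta}(X_r)\,\Delta_r\,|X_{r,\gamma}|_\e^{-1}\big]&\le C(\sqrt r+|x_\beta|_\e)^{-2}(\sqrt r+|x_\gamma|_\e)^{-1}.\label{k2}
\end{align}
The same holds, with another $C$, if $A$ is replaced by a larger constant.
\end{lem}

\begin{proof}
The long-time bound of Item \eqref{a:hk} passes to product processes, and it gives \eqref{k0}. By \eqref{k0} and the Markov property, for every $r\ge0$ and $y\in(\R^2)^h$,
\[
\bP(|X_r-y|\le\e)\le2\,\bP(|X_{r+\e^2}-y|\le C\e)\le C\e^{2h}\ell^{-2h}(1+|y-x|/\ell)^{-S}.
\]
So for $f\ge0$,
\[
\bE f(X_r)\le C\int\ell^{-2h}(1+|y-x|/\ell)^{-S}\sup_{|y'-y|\le\e}f(y')\,dy .
\]
Use linear coordinates that include $y_\beta$ and $y_\gamma$. For large $S$, the kernel times $1+|y-x|/\ell$ is at most a constant times a product of planar kernels $\ell^{-2}(1+|\cdot|/\ell)^{-4}$, centred at the coordinates of $x$. Each has bounded mass. Integrating $y_\beta$ over a disc of radius $C\e$ gives at most $C\e^2(\ell+|x_\beta|)^{-2}$. Integrating $|y_\gamma|^{-1}$ gives at most $C(\ell+|x_\gamma|)^{-1}$.
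\end{proof}

We shall often use
\begin{equation}\label{int}
\int_0^\infty(\sqrt r+d)^{-2}r^{-1/2}\,dr=2/d .
\end{equation}
For decreasing integrands, the $\de r$-integral over $r>0$ is at most the Lebesgue integral.

\begin{lem}\label{l:int}
Let $0<\tau\le T$ and $\delta>0$. Under both $\bP$ and $\bP^\beta$,
\begin{equation}\label{off}
N\int_{(0,\tau)}\bE\big[\ind_{D_\beta}(X_r)\,w_\beta(\tau-r,X_r)\big]\de r\le C|x_\beta|_\e^{-1}.
\end{equation}
For $m=m_\beta$ and $m=m_\beta^\circ$,
\begin{equation}\label{masses}
m(r\le T)\le C|x_\beta|_\e^{-1/2},\qquad m(r\le\delta)\le C\delta|x_\beta|_\e^{-2},\qquad m(r>\delta)\le C/\delta .
\end{equation}
Finally,
\begin{equation}\label{diag}
\int\big(w_\alpha(\tau-r,y)-w_\alpha(\tau,x)\big)_+\,m^\circ_\alpha(dr,dy)\le Cw_\alpha(\tau,x).
\end{equation}
\end{lem}

\begin{proof}
Let $d=|x_\beta|_\e$. By \eqref{k1} and \eqref{k2}, the left side of \eqref{off} is at most
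\[
C\int_{(0,\tau)}(\sqrt r+d)^{-2}\big(r^{-1/2}+(\tau-r)^{-1/2}\big)\de r .
\]
For the first term use \eqref{int}. For the second use $(\sqrt r+d)^{-2}\le d^{-1}r^{-1/2}$ and the boundedness of $\int_{(0,\tau)}(r(\tau-r))^{-1/2}\de r$. The bounds \eqref{masses} follow from \eqref{k1}, since $(\sqrt r+d)^{-2}$ is at most each of $r^{-3/4}d^{-1/2}$, $d^{-2}$ and $r^{-1}$.

We prove \eqref{diag} for each term of $w_\alpha$ separately; only $r<\tau$ contributes. We have $(\tau-r)^{-1/2}-\tau^{-1/2}\le\frac r\tau(\tau-r)^{-1/2}$, and the time marginal of $m_\alpha^\circ$ is at most $Cr^{-1}\de r$. So the time term contributes at most $C\tau^{-1/2}$. For $\beta\ne\alpha$, let $d'=|X_{r,\beta}|_\e$. Then
\[
\Big(\frac1{d'}-\frac1d\Big)_+\le\frac1{d'}\min\Big(1,\frac{2|X_r-x|}{d}\Big)\le\frac{C\Delta_r}{d'}\cdot\frac{\ell}{\sqrt r+d}.
\]
By \eqref{k2}, this term contributes at most $C\int\ell^{-1}(\sqrt r+d)^{-2}\de r$, which is at most $C/d$ by \eqref{int}.
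\end{proof}

\subsection{Decoupling a pair}
Let $\sigma$ be the first time that $X$ is in $\bigcup_{\beta\ne\alpha}D_\beta$.

\begin{lem}\label{l:dec}
\begin{enumerate}
\item[(i)] If $x^N\to x$ and $x_\beta\ne0$ for all $\beta\ne\alpha$, then $\bP(\sigma\le T)\to0$, and under $\bP$ the process $X$ converges in law to Brownian motion from $x$.
\item[(ii)] If $|f|\le w_\alpha$ at all times below $\tau\le T$, then $|\sC_\alpha f-\sC_\alpha^\circ f|(\tau,x)\le C\Sigma_\alpha(x)$.
\item[(iii)] $\|m_\alpha-m^\circ_\alpha\|_{\rm TV}\le C\,\bP(\sigma\le T)^{1/2}\,\Sigma_\alpha(x)^{1/2}$.
\end{enumerate}
\end{lem}

\begin{proof}
By Item \eqref{a:split}, $\bP$ and $\bP^\alpha$ agree up to and including time $\sigma$.\footnote{For $\I=\Z$, the transition probabilities or jump rates agree. For $\I=\R$, the generators are second-order operators with continuous coefficients \cite[Chapter VII]{RY}, which agree off $\bigcup_{\beta\ne\alpha}D_\beta$. The diffusion matrix is positive definite. Indeed, by the short-time bound, $(R_t-R_0)/\sqrt t$ has density at most $Ce^{-c|z|}$, so it cannot concentrate on a hyperplane as $t\downarrow0$. For continuous coefficients and a positive definite diffusion matrix, the martingale problem stopped on leaving an open set has at most one solution \cite[Theorems 7.2.1 and 10.1.1]{SV}.}
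Under $\bP^\alpha$ the invariance principle holds by Item \eqref{a:inv}. Planar Brownian motion does not hit points, and (i) follows.

We claim that
\begin{equation}\label{hit}
\bE\big[\ind_{\{\sigma<\infty\}}|X_{\sigma,\alpha}|_\e^{-1}\big]\le C\Sigma_\alpha(x).
\end{equation}
Let $\sigma'$ be the point of $\e^2\Z$ in $[\sigma+\e^2,\sigma+2\e^2)$. By \eqref{k0}, given the past at time $\sigma$, we have $|X_{\sigma'}-X_\sigma|\le C\e$ with probability at least $\frac12$. On that event $|X_{\sigma',\beta}|\le C\e$ for some $\beta\ne\alpha$, and $|X_{\sigma',\alpha}|_\e\le C|X_{\sigma,\alpha}|_\e$. So the left side of \eqref{hit} is at most
\[
C\sum_{\beta\ne\alpha}\ \sum_{r\in\e^2\Z,\,r>0}\bE\big[\ind_{\{|X_{r,\beta}|\le C\e\}}|X_{r,\alpha}|_\e^{-1}\big],
\]
and \eqref{k2} and \eqref{int} prove the claim.

In (ii) and (iii), the contributions of times $r\le\sigma$ cancel. Apply the strong Markov property at $\sigma$ to the rest. In (ii), \eqref{off} bounds what remains by $C\,\bE[\ind_{\{\sigma<\tau\}}|X_{\sigma,\alpha}|_\e^{-1}]$. In (iii), \eqref{masses} bounds it by $C\,\bE[\ind_{\{\sigma\le T\}}|X_{\sigma,\alpha}|_\e^{-1/2}]$. Conclude by \eqref{hit}, using Cauchy--Schwarz for (iii).
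\end{proof}

\subsection{Convergence of the collision measure}

\begin{lem}\label{l:limit}
Let $x^N\to x$, where at most one gap of $x$ vanishes, and let $\delta>0$. Restricted to $\{r>\delta\}$, both $m_\beta$ and $m^\circ_\beta$ converge weakly to the measure $4\pi\g(r,y-x)\,dr\,dy$ on $(\delta,T]\times M_\beta$.
\end{lem}

\begin{proof}
Suppose first that no gap of $x$ vanishes. Integrate the second limit in Item \eqref{a:ret} against $q(y)\,dy$. Since $\int q\nu\to1$, and times $r\le\e^2$ are negligible by \eqref{masses}, this gives weak convergence on all of $[0,T]$ when $h=2$. Under $\bP^\beta$ the other particles are independent of the pair. By Item \eqref{a:inv}, their laws at time $r$ converge to Gaussians, uniformly in $r\le T$. So $m_\beta^\circ$ converges for every $h$. By Lemma \ref{l:dec}(i) and (iii), $m_\beta$ has the same limit.

In general, let $f$ be bounded and continuous, and apply the Markov property at a time $\delta_N\to\delta/2$. This writes $\int_{r>\delta}f\,dm_\beta$ as $\bE\,\Theta_N(X_{\delta_N})$, where $|\Theta_N|\le C/\delta$ by \eqref{masses}. By the first case, if $y^N\to y$ and no gap of $y$ vanishes, then
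\[
\Theta_N(y^N)\to4\pi\int_\delta^T\!\!\int_{M_\beta}\g(r-\delta/2,z-y)f(r,z)\,dz\,dr .
\]
By Lemma \ref{l:dec}(i), $X_{\delta_N}$ converges in law to the density $\g(\delta/2,\cdot-x)$. The extended continuous mapping theorem and the semigroup property of $\g$ finish the proof. The argument for $m_\beta^\circ$ is the same.
\end{proof}

If $\bar x$ is the orthogonal projection of $x$ onto $M_\beta$, the limit can be written
\begin{equation}\label{gauss}
4\pi\g(r,y-x)\,dr\,dy=r^{-1}e^{-|x_\beta|^2/4r}\,dr\,P^\beta_r(\bar x,dy).
\end{equation}

\section{Limit of the moments of $\fH^N$}\label{s:3}

\begin{thm}\label{t:mom}
Let $h\le5$ and $\Psi\in C_c((\R^2)^h)$. Let $s_N<t_N$ in $\e^2\T$ satisfy $t_N-s_N\to\tau\in[0,\infty)$. For $x=\e(z-Ns_Nb)$ with $z\in(\I^2)^h$, put
\[
v_N(x)=\int\E\Big[\prod_{j=1}^hH^N_{Ns_N,Nt_N}(z_j,y_j)\Big]\Psi(\e(y-Nt_Nb))\,dy .
\]
Then $|v_N|\le C(1+\Sigma)$, and $v_N(x^N)\to Q_h(\tau)\Psi(x)$ whenever $x^N\to x$ and no gap of $x$ vanishes. Consequently, for $\Phi\in C_c((\R^2)^h)$,
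\begin{equation}\label{momconv}
\E\big[(\fH^N_{s_N,t_N})^{\otimes h}(\Phi\otimes\Psi)\big]=\int\Phi\,v_N\de x\to\langle\Phi,Q_h(\tau)\Psi\rangle .
\end{equation}
\end{thm}

The last assertion follows from the first two by dominated convergence. The case $h=1$ is Item \eqref{a:inv}. For the rest of the section let $h\ge2$, $T>\tau$ and, by linearity, $\Psi\ge0$.

\subsection{The Duhamel equation}
Put $W=e^{\eta_{N,h}}-1$ if $\T=\Z$ and $W=\eta_{N,h}$ if $\T=\R$. Regard $W$ and $\eta=\eta_{N,h}$ as functions on sites. Then $|W|\le CL^{-1}\ind_D$, and $W=V(x_\alpha/\e)$ on $D_\alpha\setminus D_*$. For $0<\tau\le T$, define
\[
v(\tau,x)=\bE\Big[e^{N\int_{(0,\tau)}\eta(\tau-r,X_r)\de r}\,\Psi(X_\tau)\Big],\qquad F_N(\tau,x)=\bE\,\Psi(X_\tau),
\]
\[
\sK f(\tau,x)=N\int_{(0,\tau)}\bE\big[(Wf)(\tau-r,X_r)\big]\de r .
\]
By Item \eqref{a:mom}, $v_N=(1+o(1))\,v(t_N-s_N,\cdot)$ uniformly, so it suffices to study $v$. For each $N$ this function is bounded, and Duhamel's formula reads
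\begin{equation}\label{duh}
v=F_N+\sK v .
\end{equation}
We use the norm
\[
\|f\|_N=\max_\alpha\ \sup\big\{|f(\tau,x)|/w_\alpha(\tau,x):\ 0<\tau\le T,\ x\in D_\alpha\big\}.
\]
By \eqref{off}, at every site,
\begin{equation}\label{out}
L\,|\sK f|\le C\|f\|_N\,\Sigma .
\end{equation}

\subsection{Stability}

\begin{prop}\label{p:stab}
Every bounded $f$ satisfies $\|f\|_N\le CL\,\|f-\sK f\|_N$.
\end{prop}

\begin{proof}
Let $|\sK|$ be the operator $\sK$ with $|W|$ in place of $W$, and put
\[
\varphi=e^{\lambda\tau}\sum_\alpha u_\alpha w_\alpha .
\]
By \eqref{wstar}, $e^{-\lambda\tau}\varphi\asymp w_\alpha$ on $D_\alpha$. We show that for a fixed large $\lambda$,
\begin{equation}\label{super}
|\sK|\varphi\le(1-1/L)\,\varphi\quad\text{on }D .
\end{equation}
Then $\sK$ has norm at most $1-1/L$ for $\sup_D|f|/\varphi$. This norm is equivalent to $\|\cdot\|_N$ uniformly in $N$, so the proposition follows. The constants below do not depend on $\lambda$.

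On $D_*$, \eqref{off} and \eqref{wstar} give $L|\sK|\varphi\le Ce^{\lambda\tau}\e^{-1}\le C\varphi$, which implies \eqref{super} there.

Now let $x\in D_\alpha\setminus D_*$. At every site we have
\[
L|W|\varphi\le e^{\lambda\tau}\Big(q_\alpha w_\alpha+C\sum_{\beta\ne\alpha}\ind_{D_\beta}w_\beta\Big).
\]
Apply \eqref{off} to the terms $\beta\ne\alpha$, and apply Lemma \ref{l:dec}(ii) and then \eqref{diag} to the first term. This gives
\begin{align*}
e^{-\lambda\tau}L\,|\sK|\varphi(\tau,x)&\le\int e^{-\lambda r}w_\alpha(\tau-r,y)\,m^\circ_\alpha(dr,dy)+C\Sigma_\alpha(x)\\
&\le w_\alpha(\tau,x)\Big(\int e^{-\lambda r}\,dm^\circ_\alpha+C\Big).
\end{align*}
The mass $m_\alpha^\circ(1/\lambda<r\le1)$ depends only on $x_\alpha$. By Lemma \ref{l:limit} with $h=2$ and \eqref{gauss}, it tends to $\log\lambda$, uniformly on $D_\alpha$. Since $e^{-\lambda r}\le\frac12$ on that range, \eqref{mass} and \eqref{masses} give, for large $N$,
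\[
\int e^{-\lambda r}\,dm^\circ_\alpha\le Lu_\alpha(x)+C-\tfrac13\log\lambda .
\]
Choose $\lambda$ so large that $\frac13\log\lambda$ exceeds the sum of the two constants by $1$. Then
\[
e^{-\lambda\tau}L|\sK|\varphi\le(Lu_\alpha-1)w_\alpha\le(L-1)u_\alpha w_\alpha,
\]
which is \eqref{super}.
\end{proof}

\subsection{The limiting equation}
Let $\Omega_\alpha$ be the set of $(\tau,x)\in(0,T]\times M_\alpha$ with $x_\beta\ne0$ for all $\beta\ne\alpha$, and let $w^0_\alpha$ be $w_\alpha$ with $\e=0$. Let $\mathcal B$ be the Banach space of families $\xi=(\xi_\alpha)$ with $\xi_\alpha/w^0_\alpha\in C_0(\Omega_\alpha)$, normed by $\|\xi\|=\max_\alpha\sup|\xi_\alpha|/w_\alpha^0$. A sequence leaves every compact subset of $\Omega_\alpha$ exactly when $w^0_\alpha+|x|\to\infty$. Families with $\xi_\alpha\in C_c^\infty(\Omega_\alpha)$ are dense in $\mathcal B$, and the restrictions of $F(\tau,\cdot)=\g(\tau,\cdot)*\Psi$ form an element $F\in\mathcal B$. Define
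\[
(\sU\xi)_\alpha=\sU_\alpha\xi_\alpha,\qquad(\sO\xi)_\alpha=\sum_{\beta\ne\alpha}\sG_\beta\xi_\beta .
\]
Call $\xi$ a \emph{test family} if each $\xi_\alpha$ is given as a function in $C_c^\infty((0,T]\times(\R^2)^h)$. For test families, and more generally for $C^1$-bounded families vanishing near $\tau=0$, define
\[
(\sA\xi)_\alpha(\tau,x)=\vartheta\,\xi_\alpha(\tau,x)+\int_0^\infty\Big(P^\alpha_r\xi_\alpha(\tau-r,x)-\ind_{\{r\le1\}}\xi_\alpha(\tau,x)\Big)\frac{dr}r .
\]

\begin{lem}\label{l:core}
For $\xi\in\mathcal B$ we have $|\sG_\beta\xi_\beta|\le C\|\xi\|\,|x_\beta|^{-1}$. There is $\xi^*\in\mathcal B$ such that
\begin{equation}\label{Qxi}
Q_h(\tau)\Psi(x)=F(\tau,x)+\sum_\beta\sG_\beta\xi^*_\beta(\tau,x)
\end{equation}
when no gap of $x$ vanishes. For each $\delta>0$, some test family satisfies
\[
\|\xi-\xi^*\|<\delta,\qquad\|F+\sA\xi+\sO\xi\|<\delta .
\]
\end{lem}

\begin{proof}
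\textbf{Step 1. Bounds.} Under $P^\beta_r$ any other gap moves as a planar Brownian motion, so $P_r^\beta|x_\gamma|^{-1}\le C(\sqrt r+|x_\gamma|)^{-1}$. With \eqref{gauss}, the integrals that proved \eqref{off} and \eqref{masses} give
\[
\sG_\beta w^0_\beta\le C|x_\beta|^{-1},\qquad\sG_\beta1\le C|x_\beta|^{-1/2}.
\]
Thus $\sO$ is bounded for the equivalent norm $\|e^{-\lambda\tau}\xi\|$, uniformly in $\lambda\ge0$. Also $P_r^\alpha w^0_\alpha(\tau-r,x)\le C(1-r/\tau)^{-1/2}w^0_\alpha(\tau,x)$. Substituting $r=\tau y$, we find that $\sU$ has norm at most
\[
C\int_0^\infty\!\!\int_0^1\Big(\sup_{\tau\le T}\tau^se^{-\lambda\tau y}\Big)\frac{e^{(\vartheta-\gE)s}\,y^{s-1}}{\Gamma(s)\sqrt{1-y}}\,dy\,ds .
\]
At $\lambda=0$ this equals $C\sqrt\pi\int_0^\infty T^se^{(\vartheta-\gE)s}\,\Gamma(s+\frac12)^{-1}ds<\infty$. By dominated convergence it tends to $0$ as $\lambda\to\infty$.

If $\xi$ has compact support, then $\sU\xi$ and $\sO\xi$ are continuous, are $O((w_\alpha^0)^{1/2})$, and vanish as $|x|\to\infty$. So they lie in $\mathcal B$, and by density both operators preserve $\mathcal B$. Hence
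\[
\xi^*=\sum_{m\ge0}(\sU\sO)^m\sU F
\]
converges in $\mathcal B$ and satisfies $\xi^*=\sU(F+\sO\xi^*)$. With this choice, \eqref{Qxi} is the definition \eqref{Q}.

\smallskip
\noindent\textbf{Step 2. Inversion.} If $\phi_\alpha\in C_c^\infty(\Omega_\alpha)$, then $\sA\sU\phi=-\phi$. To see this, extend $\phi$ smoothly past time $T$ with compact support. Take the Fourier transform in $x$, which turns $P^\alpha_r$ into $e^{-ar}$ with $a\ge0$, and the Laplace transform in $\tau$ at a large $z$. Writing $p=z+a$, the symbols of $\sU$ and $\sA$ are
\[
\int_0^\infty e^{-pr}G_\vartheta(r)\,dr=\frac1{\log p+\gE-\vartheta},\qquad\vartheta+\int_0^\infty(e^{-pr}-\ind_{\{r\le1\}})\frac{dr}r=\vartheta-\gE-\log p .
\]

\smallskip
\noindent\textbf{Step 3. Approximation.} Choose such a $\phi$ close to $F+\sO\xi^*$ in $\mathcal B$, and put $\xi=\sU\phi$. Then $\xi$ is close to $\xi^*$, and
\[
F+\sA\xi+\sO\xi=(F+\sO\xi^*-\phi)+\sO(\xi-\xi^*)
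\]
is small. The family $\xi$ is smooth and vanishes near $\tau=0$. It tends to zero as $|x|\to\infty$, together with its first derivatives. A large spatial cutoff therefore changes it little in $C^1$, and the $C^1$ norm controls $\|\xi\|$, $\|\sA\xi\|$ and $\|\sO\xi\|$. After the cutoff, extend each $\xi_\alpha$ smoothly off $M_\alpha$.
\end{proof}

\subsection{Consistency}
For a test family $\xi$, put $\xi^N=L\sum_\alpha u_\alpha\xi_\alpha$. The function $W\xi^N-\sum_\beta q_\beta\xi_\beta$ is bounded by $C$ and supported on $D_*$. For any $\alpha$, we have $\ind_{D_*}\le C\e\sum_{\beta\ne\alpha}\ind_{D_\beta}w_\beta$. So \eqref{off} gives, at every site and for every $\alpha$,
\begin{equation}\label{Kxi}
\Big|\sK\xi^N-\sum_\beta\sC_\beta\xi_\beta\Big|\le C\e\,\Sigma_\alpha .
\end{equation}
Suppose that $(\tau_N,x^N)\to(\tau,x)$, that at most one gap of $x$ vanishes, and that $x_\beta\ne0$. Lemma \ref{l:limit} and the second bound in \eqref{masses} then give
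\begin{equation}\label{Cxi}
\sC_\beta\xi_\beta(\tau_N,x^N)\to\sG_\beta\xi_\beta(\tau,x).
\end{equation}

\begin{prop}\label{p:cons}
For a test family $\xi$, the residual $\mathcal R_N=F_N+\sK\xi^N-\xi^N$ satisfies
\[
\limsup_{N\to\infty}\|\mathcal R_N\|_N\le\|F+\sA\xi+\sO\xi\| .
\]
\end{prop}

\begin{proof}
On $D_\alpha\setminus D_*$, \eqref{Kxi} and \eqref{mass} give
\begin{equation}\label{res}
\mathcal R_N=F_N+a_N+\sum_{\beta\ne\alpha}\sC_\beta\xi_\beta+(\sC_\alpha-\sC^\circ_\alpha)\xi_\alpha+O(\e\Sigma_\alpha),
\end{equation}
where
\[
a_N(\tau,x)=\vartheta_Nu_\alpha(x)\xi_\alpha(\tau,x)+\int\Big(\xi_\alpha(\tau-r,y)-\ind_{\{r\le1\}}\xi_\alpha(\tau,x)\Big)m^\circ_\alpha(dr,dy).
\]
For $r\le1$ the integrand is at most $C(r+|y-x|)$ in absolute value. By \eqref{k1}, the times $r\le\delta\le1$ therefore contribute $O(\sqrt\delta)$. In particular $a_N$ is bounded. With \eqref{masses} and Lemma \ref{l:dec}(iii), we obtain
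\begin{equation}\label{resbd}
|\mathcal R_N|\le C\big(1+\Sigma_\alpha^{1/2}+\e\Sigma_\alpha\big)\ \text{ on }D_\alpha\setminus D_*,\qquad|\mathcal R_N|\le C(L+\e^{-1/2})\ \text{ on }D_* ,
\end{equation}
the second bound coming from \eqref{Kxi} and \eqref{masses}.

Take sites $(\tau_N,x^N)$ that nearly attain $\|\mathcal R_N\|_N$. Passing to a subsequence, we may fix $\alpha$ with $x^N\in D_\alpha$ and assume that one of three cases holds.

\smallskip
\noindent\textbf{Case 1: $w_\alpha(\tau_N,x^N)\to\infty$.} Then $\mathcal R_N/w_\alpha\to0$ by \eqref{resbd} and \eqref{wstar}.

\smallskip
\noindent\textbf{Case 2: $|x^N|\to\infty$.} Eventually $\xi^N$ vanishes at these sites. When $X_r$ is in the spatial support of $\Psi$ or of some $\xi_\beta$, we have $1\le C\ell\Delta_r/|x^N|$. By Lemma \ref{l:hk}, both $F_N$ and $\sK\xi^N$ are $O(1/|x^N|)$. Since $w_\alpha\ge T^{-1/2}$, again $\mathcal R_N/w_\alpha\to0$.

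\smallskip
\noindent\textbf{Case 3: $(\tau_N,x^N)$ converges to a point of $\Omega_\alpha$.} We pass to the limit in \eqref{res}. Lemma \ref{l:dec}(i) gives $F_N\to F$. Lemma \ref{l:limit}, \eqref{gauss} and the $O(\sqrt\delta)$ bound give $a_N\to(\sA\xi)_\alpha$. The sum over $\beta$ tends to $(\sO\xi)_\alpha$ by \eqref{Cxi}. The last two terms tend to zero, the first of them by Lemma \ref{l:dec}(i) and (iii). Since $w_\alpha\to w^0_\alpha$, the limit of $|\mathcal R_N|/w_\alpha$ is at most $\|F+\sA\xi+\sO\xi\|$.
\end{proof}

\subsection{Proof of Theorem \ref{t:mom}}
By \eqref{duh} and Proposition \ref{p:stab}, $\|v\|_N\le CL\|F_N\|_N\le CL$. Inserting this into \eqref{duh} and \eqref{out} gives $|v|\le C(1+\Sigma)$.

Given $\delta>0$, take $\xi$ from Lemma \ref{l:core} and put $f=v-\xi^N$. Then $f-\sK f=\mathcal R_N$. Propositions \ref{p:stab} and \ref{p:cons} give $\|f\|_N\le CL\delta$ for large $N$, with $C$ independent of $\xi$. By \eqref{duh} and \eqref{out}, at every site,
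\[
|v-F_N-\sK\xi^N|=|\sK f|\le C\delta\,\Sigma .
\]
Now let $(\tau_N,x^N)\to(\tau,x)$, where no gap of $x$ vanishes. Then $F_N\to F(\tau,x)$ by Lemma \ref{l:dec}(i), reading $F(0,\cdot)$ as $\Psi$. By \eqref{Kxi} and \eqref{Cxi}, $\sK\xi^N\to\sum_\beta\sG_\beta\xi_\beta(\tau,x)$. Comparing with \eqref{Qxi} and using $\|\xi-\xi^*\|<\delta$, we get
\[
\limsup_{N\to\infty}|v(\tau_N,x^N)-Q_h(\tau)\Psi(x)|\le C\delta\sum_\beta|x_\beta|^{-1}.
\]
Let $\delta\to0$. \qed

\section{Proof of the main result}\label{s:4}

Let $G$ be a countable dense subset of $\R$ containing all the $s_j$ and $t_j$. Write $[t]$ for the largest element of $\e^2\T$ not exceeding $t$. By \eqref{momconv} with $h=1$, the family $(\fH^N_{[s],[t]})_{s<t\in G}$ is tight in a countable product of copies of $\mathcal M$. Let $(Z_{s,t})$ be any subsequential limit in law. It inherits property (a) of Theorem \ref{tsai}. It has property (c) by \eqref{momconv}, where the case $h=5$ supplies uniform integrability.

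\subsection{The Chapman--Kolmogorov identity}

\begin{lem}\label{l:ck}
The family $(Z_{s,t})$ has property {\rm(b)} of Theorem \ref{tsai}.
\end{lem}

\begin{proof}
Fix $t_0<t_1<t_2$ in $G$ and nonnegative $\phi,\psi\in C_c(\R^2)$. Let $k(y,y')=\chi(y)\rho_n(y-y')$, where $0\le\chi\le1$ is a continuous cutoff with compact support. We also write $k$ for the corresponding integral operator. Define $a_N$ and $c_N$ by
\[
a_N(dy)=\fH^N_{[t_0],[t_1]}(\phi,dy),\qquad c_N(y)\de y=\fH^N_{[t_1],[t_2]}(dy,\psi).
\]
They are independent. By the flow property, $Y_N:=\fH^N_{[t_0],[t_2]}(\phi,\psi)=\int c_N\,da_N$. Put $Y_N^k=\int kc_N\,da_N$, where $k$ integrates against $\de y'$. Both variables are vaguely continuous functions of the fields, so along the subsequence they converge jointly in law to their analogues $Y$ and $Y^k$ for $Z$.

Let $\mu_N=\E a_N^{\otimes2}$ and $v_N=\E c_N^{\otimes2}$. By Theorem \ref{t:mom}, $\mu_N$ converges vaguely to the density $\mu=Q_2(t_1-t_0)^*\phi^{\otimes2}$. By the same theorem, $v_N\le C(1+\Sigma)$, and $v_N$ converges locally uniformly off the diagonal to $v=Q_2(t_2-t_1)\psi^{\otimes2}$. The singularity of $\Sigma$ is integrable in each variable. So $(1\otimes k)v_N$ and $(k\otimes k)v_N$ converge locally uniformly to continuous functions. The first is nonnegative, and the second is supported in a fixed compact set. Hence
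\[
\liminf\E[Y_NY_N^k]\ge\langle\mu,(1\otimes k)v\rangle,\qquad\E[(Y_N^k)^2]\to\langle\mu,(k\otimes k)v\rangle .
\]
Also $\E Y_N^2\to\langle\mu,v\rangle$, by \eqref{momconv} and the semigroup property of $Q_2$. Fatou's lemma gives
\[
\E(Y-Y^k)^2\le\big\langle\mu,\ v-2(1\otimes k)v+(k\otimes k)v\big\rangle .
\]
Let $\chi\uparrow1$. By monotone convergence and Fatou's lemma, the inequality persists with $k$ equal to convolution with $\rho_n$; in particular the measure in (b) is locally finite. As $n\to\infty$ the right side tends to zero, because $\mu,v\in L^2$. Test functions $\phi\otimes\psi$ suffice for vague convergence.
\end{proof}

By Theorem \ref{tsai}, every subsequential limit is the SHF on $G$. This proves Theorem \ref{main} for the times $[s_j]$ and $[t_j]$ when $s_j<t_j$.

\subsection{Varying the endpoints}

\begin{lem}\label{l:ends}
Let $(s_N,t_N)$ and $(s_N',t_N')$ both converge to $(s,t)$, where $s<t$, and let $\phi,\psi\in C_c(\R^2)$. Then $Y_N=\fH^N_{s_N,t_N}(\phi,\psi)$ and $Y_N'=\fH^N_{s'_N,t'_N}(\phi,\psi)$ satisfy $\E(Y_N-Y_N')^2\to0$.
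\end{lem}

\begin{proof}
We may assume $\phi,\psi\ge0$. By comparing each interval with the smallest interval containing both, we may also assume $s_N'\le s_N<t_N\le t_N'$. Independence and the flow property give
\[
\E[Y_N'\mid H^N_{Ns_N,Nt_N}]=\fH^N_{s_N,t_N}(\phi_N,\psi_N).
\]
Here $\phi_N,\psi_N\ge0$ are averages of $\phi,\psi$ over the one-particle displacement during a macroscopic time $o(1)$. By Item \eqref{a:inv}, they converge uniformly to $\phi,\psi$. So for each $\delta>0$, eventually $\phi_N\ge(\phi-\delta)_+$ and $\psi_N\ge(\psi-\delta)_+$. Applying \eqref{momconv} and letting $\delta\to0$, we get
\[
\liminf\E[Y_NY_N']\ge\langle\phi^{\otimes2},Q_2(t-s)\psi^{\otimes2}\rangle=\lim\E Y_N^2=\lim\E(Y_N')^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $s_j<t_j$, Lemma \ref{l:ends} lets us replace $(s_j^N,t_j^N)$ by $([s_j],[t_j])$, and for these times joint convergence was proved above. If $s_j=t_j$, then \eqref{momconv} with $\tau=0$ and $h=1,2$ shows that the $j$-th coordinate converges in $L^2$ to the constant $\int\phi_j\psi_j=Z^\vartheta_{s_j,s_j}(\phi_j,\psi_j)$.
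\end{proof}

\end{document}
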